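\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title[Point invariants of optimal order]{Point invariants of optimal order for hyper-CR and dKP Einstein-Weyl structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single fifth-order point invariant, together with a sign condition, detects the hyper-CR structures among the Einstein-Weyl structures defined by third-order ODEs. We also characterise the dKP structures by point invariants. In both cases the order is optimal.
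\end{abstract}
\maketitle

\section{Introduction}
Consider an ODE
$$
x'''=F(t,x,x',x'')\eqno{(F)}
$$
where $F$ is a smooth function of the coordinates $(t,x,p,q)$ on $J^2(\R,\R)$. Let $X=\p_t+p\p_x+q\p_p+F\p_q$ be the total derivative, and let subscripts $t,x,p,q$ denote partial derivatives. We call $(F)$ an \emph{Einstein--Weyl equation} if its W\"unschmann and Cartan invariants
\begin{align*}
W&=F_x-\tfrac12XF_p+\tfrac13F_pF_q+\tfrac16X^2F_q-\tfrac13F_qXF_q+\tfrac2{27}F_q^3,\\
C&=X^2F_{qq}-XF_{pq}+F_{xq}
\end{align*}
vanish. Here $W$ is a relative invariant of point transformations, and so is $C$ when $W=0$. By a theorem of Cartan \cite{C0,C} (see also \cite{T,GN}), the solution space $B$ of such an equation carries a Lorentzian Einstein--Weyl structure $(D,[h])$, for which the surfaces formed by the solutions through a fixed point $(t,x)$ are null and totally geodesic.

Two classes of these structures are governed by well known dispersionless integrable systems. The hyper-CR structures \cite{GT,D} have a Lax pair with no derivatives in the spectral parameter, and the dKP structures \cite{DMT} have a parallel weighted vector. Dunajski and Kry\'nski \cite{DK1}, \cite[Section 3]{DK2} showed that the hyper-CR structures correspond to the equations which are point equivalent to one with $W=K=0$, where
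\[
K=F_p-XF_q+\tfrac13F_q^2
\]
is their $K_1$. We say that $(F)$ is \emph{hyper-CR near} $z\in J^2(\R,\R)$ if this holds in a neighbourhood of $z$.

The main theorem of \cite{DK2} expresses this property as the vanishing of $W$ and of two differential forms $\II$ and $\JJ$. These forms have five components and contain derivatives of $F$ up to order eight; the high order is commented on in \cite{K}. They also have $F_{qqq}$ in the denominator, so they say nothing at its zeros. In particular they miss the equation $x'''=3(x'')^2/(2x')$, which is hyper-CR and is not point equivalent to the trivial equation $x'''=0$. The characterisation of the dKP class is left in \cite{DK2} as an open problem.

In this paper we solve both problems in the lowest possible order. Set
\be\label{SH}
S=F_{qq}^2+6K_{qq},\qquad H=S_q^2-4SF_{qqq}^2 .
\ee
These are polynomial relative point invariants of an arbitrary equation $(F)$, of orders four and five. A function is \emph{flat} at $z$ if its Taylor series there is zero. We call $z$ \emph{regular} if $F_{qqq}$ either vanishes identically near $z$ or is not flat at $z$. The regular points form an open dense set, and all points are regular if $F$ is real analytic.

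\begin{theorem}\label{thm1}
An equation $(F)$ is hyper-CR near a regular point $z$ if and only if, near $z$, either it is point equivalent to the trivial equation, or
\[
W=0,\qquad C=0,\qquad H=0
\]
and $S$ takes positive values arbitrarily close to $z$. Equivalently, $(F)$ is hyper-CR near $z$ if and only if $W=C=H=G=0$ and $S\geq0$ near $z$, where
\[
G=F_{qqq}S_{qq}-F_{qqqq}S_q-2F_{qqq}^3 .
\]
\end{theorem}

Thus the hyper-CR property is a pointwise condition of order five where $S\neq0$, and of order six if zeros of $S$ are allowed. Neither order can be lowered, and regularity cannot be omitted. To make this precise, by a \emph{condition of order} $n\leq\infty$ we mean the requirement that the $n$-jet of $F$ at every point belongs to a given set of $n$-jets. The set is arbitrary, so all systems of differential equations and inequalities are included.

\begin{theorem}\label{thm2}
The locally hyper-CR equations cannot be singled out
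\begin{enumerate}
\item[(i)] among the analytic Einstein--Weyl equations with $S>0$, by a condition of order four;
\item[(ii)] among all analytic Einstein--Weyl equations, by a condition of order five;
\item[(iii)] among all smooth Einstein--Weyl equations, by a condition of any order, finite or infinite.
\end{enumerate}
\end{theorem}

The same method settles the dKP problem. Put $M=K+\frac12F_p+\frac18F_q^2$ and
\begin{align*}
\Delta&=F_{qqq}(6M_{pq}+F_{qq}M_q)-M_{qq}(6F_{pqq}+F_{qq}^2),\\
P&=F_{qqq}M_{qqq}-F_{qqqq}M_{qq}.
\end{align*}
Again $\Delta$ and $P$ are relative point invariants of orders four and five.

\begin{theorem}\label{thm3}
An equation $(F)$ defines a dKP Einstein--Weyl structure near a regular point if and only if, near this point,
\[
W=0,\qquad C=0,\qquad \Delta=0,\qquad P=0 .
\]
No condition of order four singles out the dKP class among the analytic Einstein--Weyl equations.
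\end{theorem}

Two ideas are taken from earlier work. Gauduchon and Tod \cite{GT} characterised the hyper-CR structures by a monopole equation for a square root of a multiple of the scalar curvature. Our Proposition \ref{propkappa} is an ODE counterpart of their result, although its proof does not use it. Similarly, Proposition \ref{propphi} is a smooth ODE version of the twistor description of the dKP class in \cite{DMT}, by a section of the power $-1/4$ of the canonical bundle.

\section{ODEs, identities and transformations}
\subsection{Preliminaries}
All considerations are local. We abbreviate
\[
u=F_q,\qquad v=F_p,\qquad f=F_{qqq},
\]
and use throughout the commutators
\be\label{comm}
[\p_q,X]=\p_p+u\p_q,\qquad [\p_p,X]=\p_x+v\p_q,\qquad [\p_x,X]=F_x\p_q .
\ee
The one-forms $\om_0=dx-pdt$, $\om_1=dp-qdt$, $\om_2=dq-Fdt$ annihilate $X$. The linearisation of $(F)$ along a solution is $y'''=uy''+vy'+F_xy$, and the substitution $y=w\exp(\frac13\int u\,dt)$ turns it into
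\be\label{lin}
w'''=Kw'+(W+\tfrac12XK)w .
\ee
We shall need two elementary lemmas.

\begin{lemma}\label{potential}
If $w_q=0$ and $Xw_p=w_x$, then $w=X\rho$ for a function $\rho(t,x)$.
\end{lemma}
\begin{proof}
The $q$-derivative of the second equation is $w_{pp}=0$. So $w=a(t,x)+b(t,x)p$, and the second equation says that $b_t=a_x$.
\end{proof}

\begin{lemma}\label{extension}
Let $A,A'$ be smooth $2\times2$ matrices, and let $\xi$ be a smooth row vector which is not flat at $z$. Suppose that the system
\[
\p_q\sigma=A\sigma,\qquad X\sigma=A'\sigma,\qquad \xi\sigma=0
\]
has a non-vanishing $\R^2$-valued solution near each point of a dense subset of a neighbourhood of $z$. Then it has one near $z$.
\end{lemma}
\begin{proof}
By \eqref{comm} the differential equations are equivalent to a system $\p_i\sigma=A_i\sigma$, $i\in\{t,x,p,q\}$, with smooth $A_i$. Every solution is annihilated by all rows obtained from $\xi$ by iterating the operations $\eta\mapsto\p_i\eta+\eta A_i$. Following a derivative of $\xi$ of the lowest order which is non-zero at $z$, we find such a row $\eta$ with $\eta(z)\neq0$. Let $\sigma_0$ be a smooth vector spanning $\ker\eta$ near $z$. On a dense open set $\sigma_0$ is locally a multiple of a solution. There $\xi\sigma_0=0$ and $\p_i\sigma_0-A_i\sigma_0=c_i\sigma_0$, where the $c_i$ are the components of a closed one-form $c$. By continuity the same holds in a full neighbourhood of $z$, and $\exp(-\int c)\,\sigma_0$ is a solution.
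\end{proof}

\subsection{Identities for Einstein--Weyl equations}
The first of the formulae
\be\label{KN}
Xu=v+\tfrac13u^2-K,\qquad Xv=3F_x+\tfrac13uv+N
\ee
restates the definition of $K$, and the second defines $N$. We also set
\[
E=v_p-2u_x+\tfrac23(uu_p-vu_q).
\]
The expressions $K,N,E$ are of second order in $F$. Substituting \eqref{KN} into $W$ gives
\be\label{WN}
3W=\tfrac23uK-\tfrac12XK-N .
\ee
Differentiating \eqref{KN}, and using $v_q=u_p$, we get
\be\label{second}
\begin{aligned}
Xu_q&=-\tfrac13uu_q-K_q,\\
Xu_p&=v_p+\tfrac23uu_p-u_x-vu_q-K_p,\\
Xu_x&=v_x+\tfrac23uu_x-F_xu_q-K_x,\\
Xv_q&=3u_x-v_p+\tfrac13vu_q-\tfrac23uu_p+N_q,\\
Xv_p&=2v_x+\tfrac13uv_p-\tfrac23vu_p+N_p .
\end{aligned}
\ee
Equate the second and the fourth line, and compute $XE$ from \eqref{KN} and the lines other than the fourth. This yields two identities valid for every $F$:
\begin{align}
2E&=K_p+N_q,\label{id1}\\
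(X-u)E&=N_p+2K_x+\tfrac23(vK_q-uK_p-u_pK-u_qN).\label{id2}
\end{align}
Let $C'=K_p-XK_q+\frac13uK_q$. The first two lines of \eqref{second} give $C=C'-(E-\frac13u_qK)$, while \eqref{WN} and \eqref{id1} give $C'=4(E-\frac13u_qK)+6W_q$. Hence $(F)$ is Einstein--Weyl if and only if
\be\label{EW}
N=\tfrac23uK-\tfrac12XK,\qquad E=\tfrac13u_qK .
\ee
In that case \eqref{id1} and \eqref{id2} become
\be\label{KpKx}
K_p=XK_q-\tfrac13uK_q,\qquad 3K_x=XK_p-\tfrac13(v+2K)K_q .
\ee
The $q$-derivative of the first equation is $(X+\frac23u)K_{qq}=\frac13u_qK_q$, and \eqref{second} gives $(X+\frac23u)u_q^2=-2u_qK_q$. Therefore every Einstein--Weyl equation satisfies
\be\label{XS}
XS=-\tfrac23uS .
\ee

\subsection{Point transformations}
For a transformation $\tilde t=\tau(t,x)$, $\tilde x=\chi(t,x)$ put
\[
g=X\tau,\qquad j=\tau_t\chi_x-\tau_x\chi_t,\qquad \lambda=j/g^3,\qquad \psi=\tau_x/g .
\]
These functions do not depend on $q$, and $g_p=\psi g$. We have $\tilde X=g^{-1}X$, $\p_p\tilde p=g\lambda$ and $\p_q\tilde q=\lambda$, so that $\p_{\tilde q}=\lambda^{-1}\p_q$. Moreover
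\be\label{trK}
g^2\tilde K=K+2\frac{X^2g}{g}-3\Big(\frac{Xg}{g}\Big)^2,\qquad g\tilde u=u+3X\log|j/g^2| .
\ee
The first rule is recalled in \cite[Section 3]{DK2}. The second holds because the form $\Omega=\om_0\wedge\om_1\wedge\om_2$ satisfies $\tilde\Omega=(j/g^2)^3\Omega$ and has Lie derivative $L_X\Omega=u\Omega$.

Modulo functions affine in $q$ we have $g\tilde F=X\tilde q\equiv\lambda(F-3\psi q^2)$ and $g^2\tilde K\equiv K+2\psi F-3\psi^2q^2$. Differentiating in $q$ we obtain
\be\label{trS}
\tilde u_{\tilde q}=\frac{u_q-6\psi}{g\lambda},\qquad \tilde f=\frac{f}{g\lambda^2},\qquad \tilde S=\frac{S}{g^2\lambda^2}.
\ee
Consequently $\tilde H=g^{-4}\lambda^{-6}H$ and $\tilde G=g^{-3}\lambda^{-6}G$.

\section{Hyper-CR structures and ODEs}
\subsection{Proof of Theorem \ref{thm1}}
We shall compare the hyper-CR property with the existence of a smooth function $\kappa$ such that
\be\label{kappa}
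\kappa^2=S,\qquad \kappa_q=f,
\ee
and then eliminate $\kappa$. By \eqref{trS} this system is point invariant if we set $\tilde\kappa=\kappa/(g\lambda)$.

\subsubsection*{Step 1 -- necessary conditions}
If $W=K=0$, then $N=E=0$ by \eqref{WN} and \eqref{id1}. So \eqref{EW} holds, and $\kappa=u_q$ solves \eqref{kappa}. It follows that every hyper-CR equation is Einstein--Weyl and admits a solution of \eqref{kappa}. For such a solution $S_q=2\kappa f$ and $S_{qq}=2f^2+2\kappa f_q$, whence $H=G=0$ and $S\geq0$.

\subsubsection*{Step 2 -- sufficient conditions}
Let $(F)$ be Einstein--Weyl and let $\kappa$ solve \eqref{kappa}. The equation
\be\label{Xkappa}
X\kappa=-\tfrac13u\kappa
\ee
holds where $\kappa\neq0$, by \eqref{XS}, and in the interior of the zero set of $\kappa$. By continuity it holds everywhere. Define $\psi=(u_q-\kappa)/6$. Then $\psi_q=0$, and the first line of \eqref{second} gives
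\be\label{Xpsi}
6X\psi+2u\psi+K_q=0 .
\ee
The $q$-derivative of this is $6\psi_p+2u_q\psi+K_{qq}=0$, while $\kappa^2=S$ reads $K_{qq}=6\psi^2-2u_q\psi$. Thus $\psi_p=-\psi^2$.

Let $p_0=p(z)$, and choose a solution $\tau(t,x)$ of the linear equation
\[
\tau_x=\psi(t,x,p_0)(\tau_t+p_0\tau_x)
\]
with $d\tau\neq0$. Then $X\tau\neq0$ at $z$. The function $\tau_x/X\tau$ satisfies the same ODE in $p$ as $\psi$, with the same value at $p_0$, so it equals $\psi$. Take $\tau$ as the new independent variable. By \eqref{trS} the new equation has $\kappa=u_q$. For this equation \eqref{Xpsi} gives $K_q=0$, and then \eqref{KpKx} shows that $K$ depends only on $t$. By \eqref{trK}, a reparametrisation of $t$ with Schwarzian derivative $-K/2$ makes $K$ vanish. This proves the following criterion, in which $z$ need not be regular.

\begin{proposition}\label{propkappa}
An equation $(F)$ is hyper-CR near $z$ if and only if, near $z$, $W=C=0$ and $S$ has a smooth square root $\kappa$ with $\kappa_q=F_{qqq}$.
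\end{proposition}

Suppose in particular that $W=C=S=f=0$. Starting from $\kappa=0$ we arrive at an equation with $K=N=E=u_q=0$. The second line of \eqref{second} then reads $Xu_p=u_x$, so $u=X\rho$ by Lemma \ref{potential}. A transformation with $\tau=t$ and $\chi_x=e^{-\rho/3}$ preserves $K=0$ and makes $u=0$. Now \eqref{KN} gives $v=F_x=0$, so $F=F(t)$, and subtracting a solution from $x$ gives $F=0$. We have recovered a known fact (cf.\ \cite[Corollary 4.3]{GN}):
\be\label{trivial}
W=C=S=f=0\quad\Longrightarrow\quad (F)\mbox{ is point equivalent to }x'''=0 .
\ee

\subsubsection*{Step 3 -- elimination of $\kappa$}
By Step 1 a hyper-CR equation satisfies the second set of conditions in Theorem \ref{thm1}. The second set implies the first: if $S$ vanishes near $z$, then $G=0$ forces $f=0$, and \eqref{trivial} applies. The trivial equation is hyper-CR. It remains to solve \eqref{kappa} when $W=C=H=0$ and $z$ is a regular point in the closure of $\{S>0\}$.

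Assume first that $f=0$ near $z$. The first line of \eqref{second} gives $K_{qq}=-u_{pq}-\frac13u_q^2$, so
\be\label{Sdeg}
S=-u_q^2-6u_{pq},\qquad S_q=0 .
\ee
By \eqref{XS} and \eqref{comm}, $dS$ is then the product of $S$ and a smooth one-form. On a connected neighbourhood $S$ therefore vanishes everywhere or nowhere. Hence $S>0$, and $\kappa=\sqrt S$ is a solution.

Now let $f$ be non-flat at $z$, so that $\{f\neq0\}$ is dense near $z$. On this set put $\kappa=S_q/(2f)$. Then
\[
\kappa^2=S,\qquad \kappa(\kappa_q-f)=0,\qquad G=2f^2(\kappa_q-f),
\]
where the first equation is $H=0$ and the second is its $q$-derivative. So $G$ vanishes on the open set $\{S>0\}$, and is therefore flat at $z$. If $S$ were flat at $z$, the definition of $G$ would make $f^3$ flat as well. Thus $S$ is not flat, and $\{fS\neq0\}$ is dense near $z$. On this set $\kappa$ satisfies \eqref{kappa} and \eqref{Xkappa}, so $(\kappa,c)=(\kappa,1)$ solves
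\[
\kappa_q=fc,\quad X\kappa=-\tfrac13u\kappa,\quad c_q=Xc=0,\quad 2f\kappa-S_qc=0 .
\]
Lemma \ref{extension} provides a non-vanishing solution near $z$. Its component $c$ is constant, and $c=0$ would imply $\kappa=0$, so we may take $c=1$. Then $\kappa=S_q/(2f)$ on a dense set, and $\kappa^2=S$ everywhere. Proposition \ref{propkappa} completes the proof of Theorem \ref{thm1}.

\subsection{Proof of Theorem \ref{thm2}}\label{secsharp}
We shall show that the low-order jets of an Einstein--Weyl equation with $S\geq 0$ are always jets of hyper-CR equations.

\subsubsection*{Step 1 -- normalisation along a solution}
Let $(F)$ be Einstein--Weyl with $S(z)\geq0$. We may assume that the solution through $z$ is $x=0$. Let $\mm$ be the ideal of functions vanishing on the curve $x=p=q=0$. Then $F\in\mm$, and $X$ preserves each power $\mm^d$. All transformations used below preserve the curve, and hence these ideals.

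By \eqref{trK} we can reparametrise $t$ so that $K\in\mm$, and then multiply $x$ by a function of $t$ so that $u\in\mm$. Now \eqref{KN} and \eqref{EW} give $v,F_x\in\mm$, so $F\in\mm^2$. By \eqref{XS}, $S$ is equal to a constant $\kappa_0^2$ on the curve. All this is preserved by the transformations
\be\label{shear}
\tilde t=t+\rho(t)x^d,\qquad \tilde x=x,\qquad d\geq1,
\ee
since $g-1,\,j-1\in\mm^d$. By \eqref{trS}, one of them with $d=1$ achieves $u_q=\kappa_0$ on the curve, and those with $d\geq2$ keep this property. Then $K_{qq}\in\mm$ by \eqref{SH}, $K_q\in\mm$ by \eqref{second}, and so $K\in\mm^2$ by \eqref{KpKx}.

We claim that if $d\geq2$, $K\in\mm^d$ and $K_{qq}\in\mm^{d-1}$, then a transformation \eqref{shear} gives $K\in\mm^{d+1}$. Let $Q$ be the part of $K$ of degree $d$ in $(x,p,q)$, let $w=Q_q$, and let $X_0=\p_t+p\p_x+q\p_p$. Then $w_q=0$, and the leading terms of \eqref{KpKx} give $3Q_x=X_0^2w$. The $q$-derivative of this is $3w_x=2X_0w_p+w_x$. By Lemma \ref{potential} and homogeneity, $w=X_0(\rho_1(t)x^{d-1})$ for some $\rho_1$. Under \eqref{shear} we have
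\[
g^2\tilde K\equiv K+2X_0^3(\rho x^d)\mod\mm^{d+1},\qquad \p_qX_0^3(\rho x^d)=3d\,X_0(\rho x^{d-1}).
\]
So $\rho=-\rho_1/(6d)$ gives $\tilde K_{\tilde q}\in\mm^d$, and the claim follows from \eqref{KpKx}.

With $d=2$ we obtain $K\in\mm^3$. If $S$ vanishes identically, then $6K_{qq}=-u_q^2\in\mm^2$, and with $d=3$ we obtain $K\in\mm^4$. Set $n=4$ in the first case and $n=5$ in the second. By \eqref{EW} we have $K,N,E\in\mm^{n-1}$, so the $n$-jet of $F$ at $z$ satisfies the system
\be\label{system}
K=0,\qquad N=0,\qquad E=0
\ee
together with its derivatives of order at most $n-2$.

\subsubsection*{Step 2 -- extension of the jet}
We use Riquier's theorem \cite{R}, \cite[Chapter VIII]{Ritt} for one unknown function, with the derivatives ranked first by order and then lexicographically. Suppose that each equation of an analytic system is solved for its highest derivative, the \emph{leader}. Suppose also that the system is passive, that is, all cross-derivative conditions reduce to zero by means of prolonged equations with lower leaders. Call a derivative \emph{parametric} if it is neither a leader nor a derivative of one. The theorem provides an analytic solution with any prescribed values of the parametric derivatives at a point, as long as the corresponding power series converges.

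With $t>p>x>q$, the leaders of $K,N,E$ are $F_{tq},F_{tp},F_{pp}$, and they have constant coefficients. Identity \eqref{id1} is the required reduction for the cross-derivative $F_{tpq}$, and \eqref{id2} is the one for $F_{tpp}$. The reduction for $F_{tppq}$ follows by eliminating $N_{pq}$ between the $p$-derivative of \eqref{id1} and the $q$-derivative of \eqref{id2}. So \eqref{system} is passive.

Prescribe the parametric derivatives at $z$ to be those of $F$ up to order $n$, and zero in higher orders. The resulting solution has $W=K=0$. It has the same $n$-jet as $F$, because the remaining derivatives of order at most $n$ are determined recursively by equations which both jets satisfy. We now undo the transformations of Step 1, which are analytic if $F$ is, and obtain

\begin{proposition}\label{propjet}
Let $(F)$ be an Einstein--Weyl equation. If $S(z)\geq0$, then some hyper-CR equation has the same $4$-jet at $z$ as $(F)$. If $S$ vanishes identically, then some hyper-CR equation has the same $5$-jet. These equations can be chosen analytic if $(F)$ is analytic.
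\end{proposition}

Example 2 in Section \ref{secex} is analytic, Einstein--Weyl and nowhere hyper-CR, and it has $S>0$. By Proposition \ref{propjet} it satisfies every condition of order four which holds for all analytic hyper-CR equations with $S>0$. This proves (i). In the same way Example 3, where $S=0$, proves (ii). Part (iii) is established by Example 4.

\section{dKP structures and ODEs}
\subsection{Parallel weighted vectors}
Write $Dh=\nu\otimes h$. By \cite[Section 2]{DMT}, a parallel weighted vector on a non-flat Einstein--Weyl space is null and has weight $-1/2$. Thus a structure is dKP exactly when there is a non-zero null vector $l$ with
\[
\tilde Dl:=Dl+\tfrac14\nu\otimes l=0 .
\]
The connection $\tilde D$ is obtained from $D$ by halving its trace part. We shall rewrite this equation on $J^2(\R,\R)$.

Let $(F)$ be Einstein--Weyl, put $a=u/3$, and define
\[
\theta_0=\om_0,\qquad \theta_1=(L_X-a)\theta_0=\om_1-a\om_0,\qquad \theta_2=(L_X-a)\theta_1-\tfrac12K\theta_0 .
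\]
Then $\theta_2\equiv\om_2-2a\om_1$ modulo $\om_0$, and \eqref{lin} gives $(L_X-a)\theta_2=\frac12K\theta_1$. The quadratic form $\theta_1^2-2\theta_0\theta_2$ is preserved by $X$ up to scale and makes $\theta_0$ null, so it represents $[h]$. In the components $l_i=\theta_i(l)$ the pull-back of $D$ is $d-\Gamma$, where
\[
\Gamma=\begin{pmatrix}\beta+\delta&\alpha&0\\ \gamma&\beta&\alpha\\ 0&\gamma&\beta-\delta\end{pmatrix},\qquad d\theta=\Gamma\wedge\theta .
\]
The values of $\alpha,\beta,\gamma,\delta$ on $X$ are $1,a,K/2,0$. Expand these forms in the coframe $(dt,\theta_0,\theta_1,\theta_2)$, and let the subscript $i$ denote the coefficient of $\theta_i$. The null surfaces are totally geodesic, which means that $\alpha_1=\alpha_2=0$. Modulo $dt$ we have $d\theta_0\equiv0$ and $d\theta_1\equiv\theta_0\wedge da$, and modulo $dt,\theta_0$ we have $d\theta_2\equiv2a_q\theta_1\wedge\theta_2$. Comparing coefficients gives
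\[
\beta_2=\delta_2=0,\qquad \beta_1+\delta_1=\alpha_0=\gamma_2+a_q,\qquad \beta_1-\delta_1-\gamma_2=2a_q .
\]
The form $d\beta$ is a multiple of the trace of the curvature, so it is pulled back from $B$. Thus $0=d\beta(\p_q,X)=a_q-\beta_1$, and it follows that $\delta_1=-\beta_1/2$. The matrix of $\tilde D$ is $\Gamma$ with $\beta$ replaced by $\beta/2$. Its first row vanishes on $\p_p$ and $\p_q$, that is
\be\label{row}
\theta_0(\tilde D_Yl)=Y(l_0)\qquad\mbox{for }Y=\p_p,\ \p_q .
\ee

A non-vanishing null vector can locally be written as $(l_0,l_1,l_2)=\pm(\phi^2,2\phi\phi',2\phi'^2)$ with smooth functions $(\phi,\phi')\neq0$. The equation $\tilde D_Xl=0$, which says that $l$ descends to $B$, is equivalent to $(X-\frac1{12}u)\phi=\phi'$ and $(X-\frac1{12}u)\phi'=\frac14K\phi$. Eliminating $\phi'$ gives $\LL\phi=0$, where
\[
\LL=6\big((X-\tfrac1{12}u)^2-\tfrac14K\big)=6X^2-uX-M .
\]
If $l$ is parallel, then $\phi=\phi(t,x)$ by \eqref{row}. Conversely, let $\phi(t,x)$ solve $\LL\phi=0$. By \eqref{row}, at each point of $B$ the endomorphism $\tilde Dl$ preserves an open arc of null planes, so it is a multiple of the identity. Since $l$ is null, its image lies in $l^\perp$, and so $\tilde Dl=0$. We have shown

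\begin{proposition}\label{propphi}
An Einstein--Weyl equation defines a dKP structure near $z$ if and only if $\LL\phi=0$ has a solution $\phi(t,x)$ with $(\phi,X\phi)\neq0$ at $z$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm3}}
We first adapt the identities of Section 2. Put
\[
k=-\tfrac12v-\tfrac18u^2,\qquad m=F_x-\tfrac1{12}uv-\tfrac5{144}u^3,
\]
so that $M=K-k$, and let $\hat N=N-m$ and $\hat E=E-\frac13u_qk$. Expanding, with \eqref{KN} in the first formula, we find
\begin{gather*}
Xk=\tfrac43uk-2m+\tfrac14uM-\tfrac12\hat N,\qquad k_p+m_q=\tfrac23u_qk-\tfrac12\hat E,\\
(m-\tfrac23uk)_p+2k_x+\tfrac13(2v+k)k_q=\tfrac14u\hat E .
\end{gather*}
Hence \eqref{id1} and \eqref{id2} take the form
\begin{align}
\tfrac52\hat E&=M_p+\hat N_q,\label{id3}\\
(X-\tfrac54u)\hat E&=\hat N_p+2M_x+\tfrac13(2v+k)M_q-\tfrac23(uM)_p-\tfrac1{12}u_q(uM+6\hat N),\label{id4}
\end{align}
and the Einstein--Weyl conditions \eqref{EW} become
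\be\label{EW2}
\hat N=\tfrac{13}{18}uM-\tfrac23XM,\qquad \hat E=\tfrac13u_qM .
\ee
For an Einstein--Weyl equation, the first line of \eqref{second} and \eqref{id3} now read
\be\label{XMq}
2Xu_q=u_p-\tfrac16uu_q-2M_q,\qquad 2XM_q=M_p+\tfrac16uM_q-\tfrac13u_qM .
\ee

\subsubsection*{Step 1 -- necessary conditions}
For any $\phi(t,x)$ the function $e=\LL\phi$ satisfies $e_q=6\phi_x-u_qX\phi-M_q\phi$, and therefore
\be\label{rows}
\begin{aligned}
-e_{qq}&=fX\phi+M_{qq}\phi,\\
-(6\p_p+u_q)e_q&=(6u_{pq}+u_q^2)X\phi+(6M_{pq}+u_qM_q)\phi .
\end{aligned}
\ee
The determinant of these two linear forms in $(X\phi,\phi)$ is $\Delta$. The determinant of the first form and its $q$-derivative is $P$. By Proposition \ref{propphi} both vanish for a dKP structure.

This description also proves that $\Delta$ and $P$ are relative invariants. Let $s=|j|^{1/4}$ and $\tilde\phi=s\phi$. Then \eqref{trK} gives $\tilde e=g^{-2}se$, so $\tilde e_{\tilde q}=g(s/j)e_q$. By \eqref{trS}, the operator $g\lambda(6\p_{\tilde p}+\tilde u_{\tilde q})$ differs from $6\p_p+u_q-6g_p/g$ by a multiple of $\p_q$. Thus the two forms \eqref{rows} undergo an invertible triangular transformation in which the first is only rescaled. The pair $(X\phi,\phi)$ undergoes an invertible linear transformation independent of $q$.

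\subsubsection*{Step 2 -- sufficient conditions}
Let $(F)$ be Einstein--Weyl. The $q$-derivatives of \eqref{XMq} are
\be\label{Xf}
\begin{aligned}
2Xf&=-u_{pq}-\tfrac16u_q^2-\tfrac{13}6uf-2M_{qq},\\
2XM_{qq}&=-M_{pq}-\tfrac16u_qM_q-\tfrac{11}6uM_{qq}-\tfrac13fM .
\end{aligned}
\ee
Where $f\neq0$ define $r=-M_{qq}/f$ and $T=6Xr+6r^2-ur-M$. Applying $X$ and $\p_q$ to $fr+M_{qq}=0$, and using \eqref{Xf}, we obtain
\be\label{DT}
\Delta=2f^2T,\qquad P=-f^2r_q .
\ee
Assume that $\Delta=P=0$. The equations $T_q=0$ and $T_p=0$ are
\[
6r_p=u_qr+M_q,\qquad 6Xr_p+6r_x=u_pr+M_p+(u-12r)r_p .
\]
Apply $2X$ to the first one and use \eqref{XMq} and $T=0$. The result is $12Xr_p=u_pr+M_p+(u-12r)r_p$. Hence $Xr_p=r_x$, and Lemma \ref{potential} gives $r=X\log\phi$ with $\phi=\phi(t,x)>0$. Then $\LL\phi=T\phi=0$.

If $f$ is not flat at $z$, we have just solved the system
\[
\phi_q=\pi_q=0,\qquad X\phi=\pi,\qquad 6X\pi=u\pi+M\phi,\qquad f\pi+M_{qq}\phi=0
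\]
near each point of a dense set. Lemma \ref{extension} gives a non-vanishing solution $(\phi,\pi)$ near $z$, and $\phi_p=0$ by \eqref{comm}. So Proposition \ref{propphi} applies. If instead $f=0$ near $z$, then \eqref{Sdeg} and \eqref{Xf} give $S=12M_{qq}$ and $\Delta=S^2/12$. By \eqref{trivial} the equation is point equivalent to $x'''=0$, for which $\phi=1$ is a solution.

\subsubsection*{Step 3 -- optimality}
Let $(F)$ be an analytic Einstein--Weyl equation with $\Delta=0$ and $f\neq0$. We claim that its $4$-jet at any point $z$ is that of an analytic dKP equation. Example 3 below has these properties and $P\neq0$, so the claim will finish the proof.

As in Section \ref{secsharp}, let $x=0$ be the solution through $z$. Consider $\phi=\phi_0(t)+\phi_1(t)x+\phi_2(t)x^2$, where $\phi_0>0$ and $d\phi_0/dt=r\phi_0$ along the curve. On the curve $e=\LL\phi$ vanishes by \eqref{DT}, and so do both expressions \eqref{rows}. Choose $\phi_1$, and then $\phi_2$, so that $e_q$ and $e_{xq}$ vanish there too. Then $e\in\mm$ and $e_q\in\mm^2$.

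The transformation $\tilde t=t$, $\tilde x=\int_0^x\phi^{-4}dx$ has $\tilde\phi=1$, so the new equation has $M\in\mm$ and $M_q\in\mm^2$. By \eqref{XMq}, $M_p$ is a linear combination of $M,M_q,XM_q$ with smooth coefficients. After substituting \eqref{EW2} into \eqref{id4} the coefficient of $M_x$ is $4/3$, so $M_x$ is such a combination of $M,XM,M_q,M_p,XM_p$. Using these two facts once we get $M\in\mm^2$, and using them again we get $M\in\mm^3$. By \eqref{EW2} also $\hat N,\hat E\in\mm^3$.

The system $M=\hat N=\hat E=0$ has the same leaders as \eqref{system}, and it is passive by \eqref{id3} and \eqref{id4}. As before, Riquier's theorem gives an analytic solution with the same $4$-jet at $z$ as $F$. This solution is Einstein--Weyl by \eqref{EW2}, and it is dKP because $\LL1=0$.

\section{Examples}\label{secex}

{\bf 1.} The Einstein--Weyl equations of M\"obius maps and of circles (cf.\ \cite{T}),
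\[
x'''=\frac{3(x'')^2}{2x'},\qquad x'''=\frac{3x'(x'')^2}{1+(x')^2},
\]
have $F_{qqq}=0$, so the forms $\II$ and $\JJ$ of \cite{DK2} are undefined for them. By \eqref{Sdeg} they have $H=0$, with $S=9/p^2$ and $S=-36/(1+p^2)^2$ respectively. Neither is point equivalent to the trivial equation. The first is hyper-CR and the second is not, so the sign condition in Theorem \ref{thm1} is needed.

\vskip 2ex\noindent
{\bf 2.} The dKP example of \cite[Section 4]{DK2} can be written as
\[
F=\tfrac34pw^4-3w^3,\qquad w=\frac{3+\sigma}{p},\qquad \sigma=\sqrt{9-2pq}>0 .
\]
Here $u=-3w^2$, $v=K=-\frac34w^4$ and $Xw=-\frac12w^3$, from which $W=C=M=0$. Using $w_q=-1/\sigma$ and $\sigma_q=-p/\sigma$ we find
\[
f=\frac{18}{\sigma^3},\qquad S=\frac{54w^2}{\sigma^3}>0,\qquad H=\frac{54^2w^2(\sigma^2-6\sigma+81)}{\sigma^{10}}>0 .
\]
So this equation is nowhere hyper-CR. In the other direction, the hyper-CR equation $x'''=(x'')^{3/2}$ has $M=9q/32$. Thus $P=0$ and $\Delta\neq0$, and $\Delta$ cannot be omitted from Theorem \ref{thm3}.

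\vskip 2ex\noindent
{\bf 3.} The vector field $(x+t^2)\p_t+2tx\p_x$ prolongs to
\[
Y=(x+t^2)\p_t+2tx\p_x+(2x-p^2)\p_p+\big(2p-(3p+2t)q\big)\p_q ,
\]
and it is a symmetry of $(F)$ if $YF+4(p+t)F+3q^2=0$. Near the point $(0,0,1,0)$ the field $Y$ is transverse to $q=0$. So this linear equation has a unique analytic solution vanishing on $q=0$, namely
\[
F=-\frac{q^3}{2p}-\frac{x+tp+2p^2}{8p^3}\,q^4+O(q^5).
\]
For this solution $K=O(q^4)$ and $M=q^3/(4p^2)+O(q^4)$. Since $X$ preserves divisibility by each power of $q$, the invariants $W,C,S,\Delta$ vanish on $q=0$. The flow of $Y$ consists of point symmetries, so first $W$, and then $C,S,\Delta$, vanish identically. On the other hand $f=-3/p$ and $P=-9/(2p^3)$ on $q=0$. Near this hypersurface $G=-2f^3\neq0$ and $P\neq0$, so the equation is nowhere hyper-CR and nowhere dKP. Compare the scalar-flat Einstein--Weyl spaces found in \cite{CD}.

\vskip 2ex\noindent
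{\bf 4.} Let $\varphi$ be a smooth function which is zero on $(-\infty,0]$ and positive on $(0,\infty)$. For $(a,b,c)$ near $(1,0,0)$ consider the curves
\[
x=b+\frac{at}{1-ct}+\int_0^c\frac{t\,\varphi(\zeta)}{1-\zeta t}\,d\zeta .
\]
The derivatives of $x$ in $a,b,c$ span the same space as $(1-ct)^{-2}\{1,t,t^2\}$. Hence the curves form the general solution of a smooth equation $(F_+)$ near $z=(0,0,1,0)$, and by \eqref{lin} this equation has $W=K=0$.

The sign of $x''$ is that of $c$, so $F_+$ coincides with $F_0=3q^2/(2p)$ for $q\leq0$. For $t=0$ and $c>0$ we have $(p,q,F_+)=(\mu_0,2\mu_1,6\mu_2)$, where $\mu_i=ac^i+\int_0^c\zeta^i\varphi\,d\zeta$. The Cauchy--Schwarz inequality gives $F_+>F_0$ at these points. As $F_+-F_0$ is flat along $q=0$, there are points with $q>0$ and $\p_q^3F_+\neq0$ arbitrarily close to $z$.

The interchange of $t$ and $x$ fixes $z$, preserves $(F_0)$ and reverses the sign of $q$. Let $(F_-)$ be the image of $(F_+)$, and define
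\[
F=F_+\quad\mbox{for }q\geq0,\qquad F=F_-\quad\mbox{for }q\leq0 .
\]
This is a smooth Einstein--Weyl equation. At every point its infinite jet is that of one of the hyper-CR equations $(F_\pm)$.

The system \eqref{kappa} for $(F_+)$ has the solution $\kappa_+=\p_q^2F_+$, with $\kappa_+(z)=3$. The interchange has $g\lambda=-1/p^2$, so the corresponding solution for $(F_-)$ has $\kappa_-(z)=-3$. Any solution of \eqref{kappa} equals $S_q/(2f)$ wherever $f\neq0$. A solution for $(F)$ would therefore agree with $\kappa_+$ along one sequence tending to $z$, and with $\kappa_-$ along another, which contradicts continuity. By Proposition \ref{propkappa}, $(F)$ is not hyper-CR near $z$.

\begin{thebibliography}{99}

\bibitem{CD} D. M. J. Calderbank, M. Dunajski, \emph{Scalar-flat Lorentzian Einstein--Weyl spaces}, Class. Quantum Grav. 18 (2001), L77--L80.

\bibitem{C0} E. Cartan, \emph{La geometr\'ia de las ecuaciones diferenciales de tercer orden}, Rev. Mat. Hisp.-Amer. (1941).

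\bibitem{C} E. Cartan, \emph{Sur une classe d'espaces de Weyl}, Ann. Sci. \'Ecole Norm. Sup. 60 (1943), 1--16.

\bibitem{D} M. Dunajski, \emph{A class of Einstein--Weyl spaces associated to an integrable system of hydrodynamic type}, J. Geom. Phys. 51 (2004), 126--137.

\bibitem{DK1} M. Dunajski, W. Kry\'nski, \emph{Einstein--Weyl geometry, dispersionless Hirota equation and Veronese webs}, Math. Proc. Cambridge Philos. Soc. 157 (2014), 139--150.

\bibitem{DK2} M. Dunajski, W. Kry\'nski, \emph{Point invariants of third-order ODEs and hyper-CR Einstein-Weyl structures}, arXiv:1310.5704.

\bibitem{DMT} M. Dunajski, L. J. Mason, K. P. Tod, \emph{Einstein--Weyl geometry, the dKP equation and twistor theory}, J. Geom. Phys. 37 (2001), 63--93.

\bibitem{GT} P. Gauduchon, K. P. Tod, \emph{Hyper-Hermitian metrics with symmetry}, J. Geom. Phys. 25 (1998), 291--304.

\bibitem{GN} M. Godli\'nski, P. Nurowski, \emph{Geometry of third-order ODEs}, arXiv:0902.4129.

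\bibitem{K} W. Kry\'nski, \emph{Webs and the Pleba\'nski equation}, arXiv:1508.05234.

\bibitem{R} C. Riquier, \emph{Les syst\`emes d'\'equations aux d\'eriv\'ees partielles}, Gauthier-Villars, Paris, 1910.

\bibitem{Ritt} J. F. Ritt, \emph{Differential Algebra}, Amer. Math. Soc. Colloq. Publ. 33, 1950.

\bibitem{T} K. P. Tod, \emph{Einstein--Weyl spaces and third-order differential equations}, J. Math. Phys. 41 (2000), 5572--5581.

\end{thebibliography}

\end{document}
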